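\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Ann}{{\rm Ann}}
\newcommand{\av}{{\rm av}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\uu}{{\mathfrak u}}
\newcommand{\ep}{\epsilon}
\newcommand{\nint}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\centerline{\bf Annihilator ideals and the number of}
\centerline{\bf $t$-wise uniform sets of permutations}

\bigskip
\centerline{Claude. Autonomous unpublished manuscript}

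\section*{Abstract}
We find the asymptotic number of $t$-wise uniform subsets of given size of the symmetric group of degree $n$. This problem was left open by Kuperberg, Lovett and Peled, \cite{KLP}, who reduced it, for sets of size at least $n^{ct}$, to an unknown determinant. We evaluate the determinant as a product of powers of hook lengths, using Donkin's description, \cite{Donkin}, of annihilators of Young permutation modules as cell ideals. For fixed $t$ we then extend the enumeration down to sets of size of order $n^{3t}\log n$ and obtain the second term of the expansion. The same arguments count the $\lambda$-transitive sets of Martin and Sagan, and we work in that generality throughout.

\section{Introduction}

Let $G$ be a finite group and let $P$ be a permutation module for $\Z G$. Inside the space of real functions on $G$ we have the span $V$ of the matrix coefficients of $P$, and in it the lattice
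$$L=\{f\in V\mid f(g)\in\Z \hbox{ for all } g\in G\}.$$
The orthogonal complement of $V$ in $\R G$ is the annihilator ideal of $\R\otimes P$. We write $D$ for the rank of $L$ and $\Delta$ for its discriminant, i.e. the Gram determinant of a basis with respect to the inner product $\sum_g a(g)b(g)$. A subset $T$ of $G$ is a design if every $f\in V$ has the same average on $T$ as on $G$.

The case of most interest is $G=\Sym(n)$, acting on $t$-tuples of distinct points. A design is then a $t$-wise uniform set: it carries any such tuple to any other equally often. Kuperberg, Lovett and Peled, \cite{KLP}, proved that small $t$-wise uniform sets exist. They also proved a general counting theorem, in which the number of designs of size $N=p|G|$ is approximated by
$$\Phi(N)=\frac{\Delta^{-1/2}}{(2\pi p(1-p))^{D/2}\,p^N(1-p)^{|G|-N}}.$$
They made this explicit for orthogonal arrays and for block designs. For permutations they gave numerical calculations of the determinant and left the enumeration as an open problem, \cite[Sections 1.3 and 3.4]{KLP}. We know of no later solution.

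The idea that we use comes from Donkin's paper \cite{Donkin}. For a sum of Young permutation modules indexed by a co-saturated set of partitions, he shows that the annihilator is one and the same cell ideal over every coefficient ring. (For tensor space, the integral double centraliser property is due to Bowman, Doty and Martin, \cite{BDM}.) Independence of the coefficient ring identifies the lattice $L$. The cell structure filters the dual lattice by tensor squares of Specht modules, and this gives $\Delta$.

The first part of the paper concerns $L$. We compute its discriminant in Proposition 2.4. We then show, in Proposition 3.4, that a function in $V$ whose values are on average very close to integers is close to an element of $L$.

The second part contains the enumeration. For all $n$ and $t$ we obtain an explicit asymptotic formula when $N$ and $n!-N$ are at least $n^{ct}$ (see Proposition 4.2). For fixed $t$ the hypothesis in \cite{KLP} involves $D^6$, which has order $n^{12t}$. By a separate argument we reduce this to $n^{3t}\log n$, and we find the leading term of the relative error (see Proposition 5.3). In the last section we specialise to $t$-wise uniform sets and write out the cases $t=1,2$.

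\bigskip\bigskip
\centerline{\bf\LARGE Part I: Lattices}

\section{Annihilator ideals and the discriminant}

From now on $G=\Sym(n)$. For a partition $\lambda$ of $n$ we have the permutation module $M(\lambda)$ on $\lambda$-tabloids, in which the tabloids are orthonormal, and the Specht module $\Sp(\lambda)\subseteq M(\lambda)$, with its basis of standard polytabloids $e_\s$, see \cite{James}. We write $d_\lambda$ for the rank of $\Sp(\lambda)$, $\chi_\lambda$ for its character, and $H_\lambda=n!/d_\lambda$ for the product of the hook lengths. We put
$$\Gamma_\lambda=\det\big(\langle e_\s,e_\uu\rangle\big)_{\s,\uu}.$$

We fix a set $\sigma$ of partitions of $n$ which is co-saturated, i.e. if $\lambda\in\sigma$ and $\mu\trianglerighteq\lambda$ then $\mu\in\sigma$. Its {\it depth} is $t=\max\{n-\lambda_1\mid\lambda\in\sigma\}$, and we assume $t\geq1$. We take $P=\bigoplus_{\mu\in\sigma}M(\mu)$ and define $V,L,D,\Delta$ as in the introduction. Thus $V$ is spanned by the functions $c_{uv}$, for tabloids $u,v$ of the same shape in $\sigma$, where $c_{uv}(g)$ is $1$ if $gv=u$ and is $0$ otherwise.

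We identify functions on $G$ with elements of $\R G$. By Young's rule, $V$ is the sum of the simple components of $\R G$ labelled by $\sigma$. Hence $D=\sum_{\lambda\in\sigma}d_\lambda^2$. Every $\lambda\in\sigma$ dominates $(n-t,1^t)$, so each $f\in V$ is a linear combination of functions that prescribe the images of $t$ points. In particular $D\leq n^{2t}$. We write $\av(f)$ for the average of $f$ over $G$.

\begin{definition}
A $\sigma$-design is a non-empty subset $T$ of $G$ such that $\sum_{g\in T}f(g)=|T|\,\av(f)$ for all $f\in V$. We write $A_\sigma(N)$ for the number of $\sigma$-designs of size $N$. An integer $N$ is admissible if it is divisible by $n!/\prod_i\mu_i!$ for every $\mu\in\sigma$.
\end{definition}

Taking $f=c_{uv}$, we see that the size of a design is admissible. For $\sigma=\{\mu\mid\mu\trianglerighteq\lambda\}$ the $\sigma$-designs are the $\lambda$-transitive sets of \cite{MS}.

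Let $\s_0$ be the $\lambda$-tableau filled down successive columns and let $y_\lambda$ be the signed sum of the elements of its column stabiliser. For a standard $\lambda$-tableau $\s$, let $w_\s$ be the permutation taking $\s_0$ to $\s$. For standard $\lambda$-tableaux $\s,\uu$ we put $y_{\s\uu}=w_\s y_\lambda w_\uu^{-1}$. Up to sign, these elements form the cell basis of \cite[Section 8]{Donkin} at $q=1$. Part (i) below is due to Murphy, \cite{Murphy}, and part (ii) is \cite[Proposition 8.8]{Donkin}.

\begin{proposition}
(i) The elements $y_{\s\uu}$, of all shapes, form a $\Z$-basis of $\Z G$.

(ii) For every commutative ring $k$, the ideal $\Ann_{kG}(k\otimes P)$ is the $k$-span of the $y_{\s\uu}$ whose shape is not in $\sigma$.
\end{proposition}

\begin{lemma}
The functions $c_{uv}$ span $L$ over $\Z$. Consequently $N$ is admissible if and only if $N\,\av(F)\in\Z$ for all $F\in L$.
\end{lemma}

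\begin{proof}
Let $L'\subseteq L$ be their span and let $\ell$ be a prime. The image of $L'$ in ${\mathbb F}_\ell G$ is the orthogonal complement of the annihilator of ${\mathbb F}_\ell\otimes P$. By Proposition 2.2 it has dimension $D$. So $L'$ maps onto $L/\ell L$ for every $\ell$, and $L'=L$. The second statement follows since $\av(c_{uv})=\prod_i\mu_i!/n!$ for tabloids of shape $\mu$.
\end{proof}

\begin{proposition}
We have
$$\Delta=\prod_{\lambda\in\sigma}\frac{H_\lambda^{\,d_\lambda^2}}{\Gamma_\lambda^{\,2d_\lambda}}.$$
\end{proposition}

\begin{proof}
Let $\pr:\R G\to V$ be the orthogonal projection. The lattice $\Z G$ is unimodular and $L$ is a direct summand of it. Hence $\pr(\Z G)$ is the dual lattice of $L$, and has discriminant $\Delta^{-1}$. By Proposition 2.2 it has as a basis the elements $\pr(y_{\s\uu})$ with shape in $\sigma$.

By Fourier inversion, the action on Specht modules gives an isometry
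$$V\to\bigoplus_{\mu\in\sigma}{\rm End}(\R\otimes\Sp(\mu)),$$
where the summand labelled by $\mu$ carries the form $H_\mu^{-1}\tr(a^*b)$ and $a^*$ is the adjoint of $a$. The element $y_\lambda$ annihilates $M(\mu)$ unless $\lambda\trianglerighteq\mu$, and it maps $M(\lambda)$ into the line spanned by $e_{\s_0}$, see \cite[4.6 and 4.7]{James}. The first of these facts shows that our basis is block triangular with respect to the direct sum. So its Gram determinant is the product of the Gram determinants of the diagonal blocks.

Since $y_\lambda$ is self-adjoint, and the tabloid of $\s_0$ occurs in $e_{\s_0}$ with coefficient $1$, the second fact gives $y_\lambda v=\langle v,e_{\s_0}\rangle e_{\s_0}$ for $v\in M(\lambda)$. Thus $y_{\s\uu}$ acts on $\Sp(\lambda)$ as $v\mapsto\langle v,e_\uu\rangle e_\s$. The Gram matrix of the block labelled by $\lambda$ therefore has entries
$$H_\lambda^{-1}\langle e_\s,e_{\s'}\rangle\langle e_\uu,e_{\uu'}\rangle,$$
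and its determinant is $H_\lambda^{-d_\lambda^2}\Gamma_\lambda^{2d_\lambda}$. The product of these numbers is $\Delta^{-1}$.
\end{proof}

\begin{remark}
The numbers $\Gamma_\lambda$ were found by James and Murphy, \cite{JM}. Suppose that $\lambda$ has $r$ rows and hook lengths $h_{ac}$. Put $\beta_a=h_{a1}$ and
$$d(b_1,\ldots,b_r)=n!\prod_{i<j}(b_i-b_j)\Big/\prod_i b_i!.$$
Then
$$\Gamma_\lambda=\prod_{1\leq a<b\leq r}\ \prod_{c=1}^{\lambda_b}\Big(\frac{h_{ac}}{h_{bc}}\Big)^{d(\beta_1,\ldots,\beta_a+h_{bc},\ldots,\beta_b-h_{bc},\ldots,\beta_r)}.$$
So Proposition 2.4 expresses $\Delta$ as a product of powers of hook lengths. In particular $\Delta$ has no prime divisor greater than $n$.
\end{remark}

We shall also need short generators for the annihilator, of the kind used in \cite[Section 3.4]{KLP}. For a real number $x$ we write $\nint{x}$ for its distance to the nearest integer.

\begin{lemma}
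(i) The space $V^\perp$ is spanned by integer vectors of $\ell_1$-norm at most $(t+2)!$.

(ii) Suppose that $f\in V$ and $\nint{f(g)}<1/(t+2)!$ for all $g$. Then the function obtained by rounding the values of $f$ to the nearest integer lies in $L$.
\end{lemma}

\begin{proof}
(i) By Young's rule, twisted by the sign, $y_\mu$ acts non-trivially on $\Sp(\lambda)$ precisely when $\lambda\trianglelefteq\mu$. So $V^\perp$ is spanned by the elements $gy_\mu h$, with $g,h\in G$ and $\mu$ maximal outside $\sigma$. For such $\mu$, moving a node from the last row to the first gives an element of $\sigma$. Hence $n-\mu_1\leq t+1$, and the column stabiliser has order at most $(t+2)!$.

(ii) The inner product of the rounded function with each of these vectors is an integer of absolute value less than $1$.
\end{proof}

\section{Functions that are almost integer valued}

In this section $t$ is fixed and $n$ is large in terms of $t$. The letter $C$, and the constants implied by the symbol $O$, depend only on $t$. Note that $|\sigma|=O(1)$. We put $\|f\|_r=\av(|f|^r)^{1/r}$. The group $G$ acts on $V$ by $(hf)(g)=f(gh)$, and this action preserves $L$.

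We begin with a moment inequality. Finer inequalities of this kind are developed in \cite{FKLM}, but the one we need has a short direct proof.

\begin{lemma}
For $f\in V$ we have $\|f\|_6^6\leq Cn^{2t}\|f\|_2^6$ and $\|f\|_4^4\leq Cn^t\|f\|_2^4$.
\end{lemma}

\begin{proof}
The second inequality follows from the first, since $\|f\|_4^4\leq\|f\|_2\|f\|_6^3$. For the first we may assume that $f$ lies in the simple component labelled by some $\lambda$, with $\lambda_1=n-j$ and $1\leq j\leq t$.

We realise $\R\otimes\Sp(\lambda)$ as a space $E$ of functions on $\{1,\ldots,n\}^j$ which vanish at tuples with a repeated entry. Summing over one coordinate is a homomorphism to a module of functions on $(j-1)$-tuples. That module has no constituent $\Sp(\lambda)$, so the homomorphism kills $E$. There is an $A\in E\otimes E$ such that $f(g)=\sum_x A(x,gx)$. By Schur orthogonality its Euclidean norm satisfies
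$$|A|^2=d_\lambda\|f\|_2^2\leq n^j\|f\|_2^2.$$

We expand $\av(f^6)$ as a sum over ${\bf x}=(x^1,\ldots,x^6)$ and ${\bf y}=(y^1,\ldots,y^6)$. The term indexed by $({\bf x},{\bf y})$ is $\prod_iA(x^i,y^i)$, multiplied by the probability that $g{\bf x}={\bf y}$. This probability is zero unless ${\bf x}$ and ${\bf y}$ have the same pattern of equalities among their $6j$ entries. If that pattern has $k$ blocks then the probability is $(n-k)!/n!$. Only patterns with $k\geq j$ contribute.

Fix a pattern. By M\"obius inversion, the sum of $\prod_iA(x^i,y^i)$ over pairs with exactly this pattern is a combination, with bounded coefficients, of $O(1)$ sums of the following form: ${\bf x}$ is required to be constant on the blocks of one set partition, ${\bf y}$ is required to be constant on the blocks of another, and there is no further restriction. Such a sum vanishes if some block contains two positions from the same factor, and also if some block is a singleton. Otherwise each variable of summation occurs in at least two factors, and at most once in each. Applying the Cauchy--Schwarz inequality to one variable after another, we bound the sum by $|A|^6$. Hence
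$$\av(f^6)\leq Cn^{-j}|A|^6\leq Cn^{2j}\|f\|_2^6.\qedhere$$
\end{proof}

For $f\in V$ we put
$$e(f)=\av\big(\nint{f}^2\big)^{1/2},\qquad \delta(f)=\min_{F\in L}\|f-F\|_2.$$
Both functions are even, subadditive, $G$-invariant and periodic with respect to $L$, and $e(f)\leq\delta(f)$. We say that $f$ is {\it good} if $\delta(f)\leq2e(f)$. The next lemma uses the fourth moment in the way familiar from the study of Boolean functions, cf. \cite{FKN}.

\begin{lemma}
There is a constant $c_0=c_0(t)>0$ such that, with $\rho=c_0n^{-t/2}$:

(i) every $f\in V$ with $\delta(f)\leq\rho$ is good;

(ii) every non-zero $F\in L$ satisfies $\|F\|_2>\rho$.
\end{lemma}

\begin{proof}
For real $x$ we have $x^2\leq\nint{x}^2+4x^4$. Thus, if $c_0$ is small and $\|f\|_2\leq\rho$, Lemma 3.1 gives $\|f\|_2^2\leq e(f)^2+\frac12\|f\|_2^2$. Both statements follow.
\end{proof}

If $\tau_1,\ldots,\tau_{t+1}$ are disjoint transpositions then
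$$(1-\tau_1)\cdots(1-\tau_{t+1})f=0\quad\hbox{for all }f\in V.\eqno(1)$$
Indeed, the $\tau_i$ commute, and a function prescribing the images of $t$ points is fixed by one of them.

\begin{lemma}
Let $f\in V$ and let $X$ be a set of at most $2t$ points. Suppose that $f(g)$, modulo $\Z$, depends only on the restriction of $g$ to $X$. Then $\nint{f(g)}\leq Cn^{t/2}e(f)$ for all $g\in G$.
\end{lemma}

\begin{proof}
Fix $g$ and let $b$ be a uniformly random injection from $X$ to its complement. For $S\subseteq X$ let $\tau_S$ be the product of the transpositions $(a,b(a))$, $a\in S$. By (1), $f(g\tau_S)$ is a polynomial of degree at most $t$ in the indicator vector of $X\backslash S$. So its value $f(g)$ at $S=\emptyset$ is an integral combination, with bounded coefficients, of its values at the sets $S$ with $|X\backslash S|\leq t$.

Consider such a set $S$. The restriction of $g\tau_S$ to $X$ takes any given value with probability $O(n^{-|S|})$. The restriction of a uniformly random permutation takes each injective value with probability at least $n^{-|X|}$. Hence the mean of $\nint{f(g\tau_S)}^2$ over $b$ is $O(n^te(f)^2)$. The result follows from the triangle inequality.
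\end{proof}

\begin{proposition}
There is a constant $c_1=c_1(t)>0$ such that every $f\in V$ with $e(f)\leq c_1n^{-t/2}$ is good.
\end{proposition}

\begin{proof}
Put $\ep=2^te(f)$. We take $c_1$ small enough that $12\ep\leq\rho$. We show, by downward induction on $j$, that
$$f_1=(1-\tau_1)\cdots(1-\tau_j)f$$
is good for all disjoint transpositions $\tau_1,\ldots,\tau_j$. For $j=t+1$ this holds by (1), and the case $j=0$ is the proposition.

Let $j\leq t$, so that $e(f_1)\leq\ep$. Let $X$ be the set of points moved by the $\tau_i$ and let $H$ be the symmetric group on its complement. For $h\in H$ we have $e((1-h)f_1)\leq2\ep$. If $(1-h)f_1$ and $(1-h')f_1$ are good, then the identity
$$(1-hh')f_1=(1-h)f_1+h(1-h')f_1\eqno(2)$$
gives $\delta((1-hh')f_1)\leq8\ep$. So $(1-hh')f_1$ is good, by Lemma 3.2(i). By the inductive hypothesis $(1-h)f_1$ is good when $h$ is a transposition in $H$. It is therefore good for every $h\in H$.

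For each $h\in H$ we choose $r_h\in(1-h)f_1+L$ with $\|r_h\|_2\leq4\ep$. By (2), the element $r_{hh'}-r_h-hr_{h'}$ lies in $L$. It has norm at most $12\ep$, so it is zero by Lemma 3.2(ii). Averaging over $h'\in H$, we obtain $r_h=(1-h)r$, where $r$ is the average of the $r_{h'}$ and $\|r\|_2\leq4\ep$.

Put $f_2=f_1-r$. Then $e(f_2)\leq5\ep$ and $(1-h)f_2\in L$ for all $h\in H$. Thus $f_2(g)$, modulo $\Z$, depends only on the restriction of $g$ to $X$. If $c_1$ is small enough, Lemma 3.3 gives $\nint{f_2(g)}<1/(t+2)!$ for all $g$. By Lemma 2.6(ii) we get $\delta(f_2)=e(f_2)$. Hence $\delta(f_1)\leq9\ep\leq\rho$, and $f_1$ is good.
\end{proof}

\bigskip\bigskip
\centerline{\bf\LARGE Part II: Enumeration}

\section{The number of designs of arbitrary depth}

Here $t$ is unrestricted. For $0<N<n!$ we put $p=N/n!$ and $M=\min(N,n!-N)$. By Proposition 2.4, the expression in the introduction becomes
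$$\Phi(N)=\frac{\prod_{\lambda\in\sigma}\Gamma_\lambda^{\,d_\lambda}H_\lambda^{-d_\lambda^2/2}}{(2\pi p(1-p))^{D/2}\,p^N(1-p)^{n!-N}}.\eqno(1)$$

We quote the counting theorem of \cite[Theorems 2.4 and 2.5]{KLP}, for functions on a group and with its bounds weakened to a single power. Their constant $\rho(V)$ is equal to $\Delta^{-1/2}$, as one sees by computing it with a $\Z$-basis of $L$.

\begin{proposition}
There is an absolute constant $c$ with the following property. Let $V$ be a translation invariant space of functions on $G$, of dimension $D$, containing the constants. Suppose that $V$ is spanned by $\{0,1\}$-valued functions and that $V^\perp$ is spanned by integer vectors of $\ell_1$-norm at most $b$, where $b\geq1$. Put $Q=(2bD)^c$. Suppose that $M\geq Q$ and that $N\,\av(F)\in\Z$ for all integer valued $F\in V$. Then the number of designs of size $N$ is $\Phi(N)(1+\theta)$, where $\Phi(N)$ is as in the introduction and $|\theta|\leq Q/\sqrt M$.
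\end{proposition}

\begin{proposition}
There is an absolute constant $c$ such that, for every co-saturated set $\sigma$ of depth $t\geq1$ and every admissible $N$ with $M\geq n^{ct}$, we have
$$A_\sigma(N)=\Phi(N)(1+\theta),\qquad|\theta|\leq n^{ct}/\sqrt M,$$
where $\Phi(N)$ is given by (1).
\end{proposition}

\begin{proof}
The hypotheses of Proposition 4.1 hold with $b=(t+2)!$, by Lemmas 2.3 and 2.6. We have $2bD\leq2(t+2)!\,n^{2t}\leq n^{9t}$, and the value of $\Delta$ is given by Proposition 2.4.
\end{proof}

\section{The number of designs of fixed depth}

We return to the conventions of Section 3. As in \cite{KLP}, we write the number of designs as an integral over a torus. Proposition 3.4 controls the integrand away from the origin. Near the origin we use Gaussian concentration, which has been applied to other enumeration integrals by Isaev and McKay, \cite{IM}.

Let $V_0$ be the space of functions in $V$ with average zero. We regard it as a Euclidean space under $\|\cdot\|_2$, and volumes refer to this norm. Its dimension $d=D-1$ satisfies $(n-1)^2\leq d\leq n^{2t}$. We put
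$$K=\sum_{\lambda\in\sigma,\ \lambda\neq(n)}d_\lambda\chi_\lambda,\qquad\kappa=\av(K^3).$$
Note that $|K(g)|\leq K(1)=d$.

\begin{lemma}
We have $\av(|K|^3)=O(n^{3t})$ and $\kappa\geq n^{3t}/C$.
\end{lemma}

\begin{proof}
For $\lambda\in\sigma$, the character $\chi_\lambda^4$ is contained in the permutation character on $4t$-tuples. So $\av(\chi_\lambda^4)$ is at most the number of orbits on $4t$-tuples, which is $O(1)$. Since $d_\lambda\leq n^t$, we get $\|K\|_4=O(n^t)$.

The number $\kappa$ is a sum of the non-negative terms $d_\lambda d_\mu d_\nu\,\av(\chi_\lambda\chi_\mu\chi_\nu)$. The partition $\lambda=(n-t,t)$ lies in $\sigma$ and has $d_\lambda\geq n^t/C$. So it suffices to find a non-zero invariant trilinear form on $\Sp(\lambda)$. Choose $t$ disjoint triples of points, and give the points of each triple the weights $2,-1,-1$. For a $t$-set $S$, let $v(S)$ be the product of its weights if $S$ meets every triple, and $0$ otherwise. Then $v$ is a sum of polytabloids and $\sum_Sv(S)^3=6^t\neq0$.
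\end{proof}

Let $x$ be a standard Gaussian vector in $V_0$, and write $\E$ for expectation with respect to $x$. We have $\E\,x(g)x(h)=K(g^{-1}h)$. We use the following standard facts. The first two hold for a Lipschitz function $F$ on $V_0$.

(a) If $F$ is $1$-Lipschitz then $F-\E F$ exceeds $s>0$ with probability at most $e^{-s^2/2}$, see \cite[Theorem 5.6]{BLM}.

(b) We have $\E\exp(s(F-\E F))\leq\E\exp(\pi^2s^2|\nabla F|^2/8)$ for real $s$. This is the Maurey--Pisier inequality, \cite[Theorem 2.2]{Pisier}.

(c) The Wick powers of the variables $x(g)$ satisfy
$$e^{isx(g)}=e^{-s^2d/2}\sum_{k\geq0}\frac{(is)^k}{k!}\,{:}x(g)^k{:}\,,\qquad\E\,{:}x(g)^k{:}\,{:}x(h)^l{:}=\delta_{kl}\,k!\,K(g^{-1}h)^k.$$
Moreover, a cubic polynomial $X$ in $x$ satisfies $\E X^4=O((\E X^2)^2)$. See \cite[Chapters 3 and 5]{Janson}.

Let $B$ be the ball of radius $R=c_2\sqrt d$ about $0$ in $V_0$, where $c_2$ is a large absolute constant. Then $x\notin B$ with probability at most $e^{-2d}$. We put
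$$\psi(x)=\av\big(e^{ix/\sqrt N}\big),\qquad\eta=n^{3t}/N.$$

\begin{lemma}
Suppose that $\eta$ is sufficiently small and $N\leq(n!)^{1/3}$. Then
$$(2\pi)^{-d/2}\int_B\psi^N\,dx=1-\frac{\kappa}{12N}+O\Big(\eta^2+\frac dN\Big)$$
and $(2\pi)^{-d/2}\int_B|\psi|^{N-2}\,dx=O(1)$.
\end{lemma}

\begin{proof}
On $B$ we have $|\psi-1|\leq\|x\|_2^2/2N=O(d/N)$. So we may write
$$\psi^N=\exp\big(-\tfrac12\|x\|_2^2+F+i\theta\big),$$
with $F$ real and $\theta=N\arg\psi$. Since $F$ is even and $\theta$ is odd, the first integral is $\E(1_Be^F\cos\theta)$. We extend $F$ to $V_0$ by composing it with the nearest point projection $\Pi:V_0\to B$. Note that $e^{-d}=O(d/N)$, by the upper bound on $N$.

We first estimate the mean of $F$. Let $g,h\in G$ be independent and uniformly random, and put $z=(x(g)-x(h))/\sqrt N$. Then $|\psi|^2$ is the mean of $\cos z$. The means of $z^2$ and $z^4$ are $2\|x\|_2^2/N$ and $(2\|x\|_4^4+6\|x\|_2^4)/N^2$. Expanding the cosine and the logarithm, we find that on $B$ we have $F=O(\|x\|_4^4/N)$ and, more precisely,
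$$F=\frac{\|x\|_4^4-3\|x\|_2^4}{24N}+O\Big(\frac{\|x\|_6^6}{N^2}\Big).\eqno(1)$$
Now $\E\|x\|_4^4=3d^2$, $\E\|x\|_2^4=d^2+2d$ and $\E\|x\|_6^6=15d^3$. Outside $B$, both $F$ and the first term on the right of (1) are $O(\|x\|_4^4/N)$. By the Cauchy--Schwarz inequality they contribute $O(e^{-d}d^2/N)$ to the mean. Hence
$$\E F=O(\eta^2+d/N).\eqno(2)$$

Next we bound the gradient. Let $u\in V_0$ be a unit vector. The derivative of $|\psi|^2$ along $u$ is the mean of $-(u(g)-u(h))\sin z/\sqrt N$. Since $|\sin z-z|\leq|z|^3$, this derivative is $-2\,\av(xu)/N+O(\|x\|_6^3/N^2)$. As $|\psi|^{-2}=1+O(\|x\|_2^2/N)$ on $B$, and $\Pi$ is a contraction, we get
$$|\nabla F|=O\big(\|\Pi x\|_6^3/N\big)$$
almost everywhere. By Lemma 3.1, the function $\|\cdot\|_6$ is Lipschitz on $V_0$ with constant $\Lambda=Cn^{t/3}$. Let $r$ be the positive part of $(\|x\|_6-\E\|x\|_6)/\Lambda$. Then $\|\Pi x\|_6\leq C\sqrt d+\Lambda\min(r,R)$. Hence
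$$|\nabla F|^2=O\Big(\frac{d^3+n^{2t}d^2r^2}{N^2}\Big)=O\big(\eta^2(1+r^2)\big).$$
By (a), (b) and Jensen's inequality, $\E\exp(s(F-\E F))=1+O(\eta^2)$ for $s=1,2$. Combining this with (2), and using $d/N\leq\eta$, we obtain
$$\E\,e^F=1+O(\eta^2+d/N),\qquad\E\,(e^F-1)^2=O(\eta^2).\eqno(3)$$
Since $|\psi|^{-2}=O(1)$ on $B$, this already proves the second assertion.

It remains to treat the phase. On $B$ we have $\theta=S\,(1+O(d/N))$, where $S=N\,\av(\sin(x/\sqrt N))$. We expand $S$ by (c). The term of degree $1$ vanishes, because $\av(x)=0$. The term of degree $3$ is $e^{-d/2N}X$, where
$$X=-\frac{\av(x^3)}{6\sqrt N},\qquad\E X^2=\frac{\kappa}{6N}=O(\eta).$$
The sum of the remaining terms has second moment at most
$$\sum_{k\geq5}N^{2-k}d^{k-3}\av(|K|^3)/k!=O\big(\eta\,(d/N)^2\big),$$
by Lemma 5.1. Thus $1_B(\theta-X)$ has $L^2$-norm $O(d/N)$. By (3) and the Cauchy--Schwarz inequality,
$$\E(1_Be^F\cos\theta)=\E(e^F\cos X)+O(d/N).$$
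By (c) we have $\E X^4=O(\eta^2)$. So $\E(1-\cos X)=\kappa/12N+O(\eta^2)$, and $1-\cos X$ has $L^2$-norm $O(\eta)$. The result now follows from (3) and the identity
$$e^F\cos X=e^F-(1-\cos X)-(e^F-1)(1-\cos X).\qedhere$$
\end{proof}

\begin{proposition}
For each $t\geq1$ there is a constant $C_t$ with the following property. If $\sigma$ is a co-saturated set of depth $t$, and $N$ is admissible with $M\geq C_tn^{3t}\log n$, then
$$A_\sigma(N)=\Phi(N)\Big(1-\frac{\kappa}{12M}+O\Big(\frac{n^{6t}}{M^2}+\frac{n^{2t}}M+(n!)^{-1/7}\Big)\Big).$$
\end{proposition}

\begin{proof}
By taking $C_t$ large we may assume that $n$ is large and that $n^{3t}/M$ is small. Both $A_\sigma$ and $\Phi$ are unchanged when $N$ is replaced by $n!-N$, so we assume $N=M$. If $N>(n!)^{1/3}$ the result follows from Proposition 4.2. So suppose that $N\leq(n!)^{1/3}$.

Let $L_0$ be the orthogonal projection of $L$ to $V_0$. The kernel of $L\to L_0$ is generated by the constant function $1$, which has norm $1$. So $L$ and $L_0$ have the same covolume
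$$v=\Delta^{1/2}(n!)^{-D/2}.$$
We have $v\leq1$ by Hadamard's inequality, because $L$ contains $D$ linearly independent $\{0,1\}$-valued functions.

Let $\Omega$ be the Voronoi cell of $L_0$ at $0$. If $F\in L$ is not constant then $(1-h)F\neq0$ for some $h\in G$. So by Lemma 3.2(ii) every non-zero element of $L_0$ has norm greater than $\rho/2$. The ball $B'=B/(2\pi\sqrt N)$ has radius $O(\eta^{1/2}n^{-t/2})$, and is therefore contained in $\Omega$.

Let $g_1,\ldots,g_N$ be independent, uniformly random elements of $G$. Let $U$ be the event that $\sum_if(g_i)=0$ for all $f\in V_0$. By Lemma 2.3 the linear form $f\mapsto\sum_if(g_i)$ takes integer values on $L_0$. Orthogonality of the characters of $V_0/L_0$ gives
$$\Pr(U)=v^{-1}\int_\Omega\phi(f)^N\,df,\qquad\phi(f)=\av(e^{2\pi if}).\eqno(4)$$

Let $f\in\Omega$. Choose a real constant $a$ such that $|\phi(f)|=\av(\cos2\pi(f-a))$. Then $|\phi(f)|\leq1-8e(f-a)^2$. Moreover $\delta(f-a)\geq\|f\|_2$, by the definition of $\Omega$. So Proposition 3.4 gives
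$$|\phi(f)|\leq\exp\big(-\min(8c_1^2n^{-t},\,2\|f\|_2^2)\big).$$
Using $v\leq1$ and $N-2\geq N/2$, we get
$$\int_{\Omega\backslash B'}|\phi|^{N-2}\,df\leq e^{-4c_1^2Nn^{-t}}+\int_{V_0\backslash B'}e^{-N\|f\|_2^2}\,df.\eqno(5)$$
Each term on the right is at most $e^{-d}(2\pi N)^{-d/2}$. For the second term this holds because $c_2$ is large. For the first it holds because $d\leq n^{2t}$, while $N/(n^{3t}\log N)$ is as large as we please when $C_t$ is large. On $B'$ we substitute $x=2\pi\sqrt Nf$ and apply Lemma 5.2. We obtain
$$\Pr(U)=v^{-1}(2\pi N)^{-d/2}\Big(1-\frac{\kappa}{12N}+O\Big(\eta^2+\frac dN\Big)\Big).\eqno(6)$$

We must discard sequences with a repeated term. Conditional on any values of two of the $g_i$, the argument for (4) shows that $U$ has probability at most $v^{-1}\int_\Omega|\phi|^{N-2}df$. By (5) and Lemma 5.2 this is $O(\Pr(U))$. So the probability that $U$ holds and two terms coincide is $O(N^2\Pr(U)/n!)$, which is $O(\Pr(U)/N)$. Hence
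$$A_\sigma(N)=\frac{(n!)^N}{N!}\Pr(U)\,(1+O(1/N)).$$
Finally, Stirling's formula and the bound $N\leq(n!)^{1/3}$ give
$$\Phi(N)=\frac{(n!)^N}{N!}\,v^{-1}(2\pi N)^{-d/2}\,(1+O(d/N)).$$
Together with (6), this completes the proof.
\end{proof}

\section{Example: $t$-wise uniform sets}

Let $1\leq t<n$ and take $\sigma=\{\lambda\mid\lambda_1\geq n-t\}$. The $\sigma$-designs are the $t$-wise uniform sets. The admissible integers are the multiples of $n!/(n-t)!$, in agreement with \cite{KLP}. Propositions 4.2 and 5.3 give the following answer to the problem posed there.

\begin{corollary}
Let $N$ be a multiple of $n!/(n-t)!$, and put $p=N/n!$ and $M=\min(N,n!-N)$. Write the number of $t$-wise uniform subsets of $\Sym(n)$ of size $N$ as
$$\frac{1+\theta}{p^N(1-p)^{n!-N}}\ \prod_{\lambda_1\geq n-t}\frac{\Gamma_\lambda^{\,d_\lambda}}{\big(2\pi p(1-p)H_\lambda\big)^{d_\lambda^2/2}},$$
where $\Gamma_\lambda$ is the product of powers of hook lengths in Remark 2.5.

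(i) There is an absolute constant $c$ such that $|\theta|\leq n^{ct}/\sqrt M$ whenever $M\geq n^{ct}$.

(ii) If $t$ is fixed and $n\to\infty$, then $\theta\to0$ uniformly for $M\geq C_tn^{3t}\log n$. If in addition $M$ is bounded by a fixed power of $n$, then $\theta\sim-\kappa/12M$, and $\kappa$ has exact order $n^{3t}$.
\end{corollary}

\begin{example}
We write $\Delta_{n,t}$ for the discriminant. From Remark 2.5 we have
$$\Gamma_{(n-1,1)}=n,\quad\Gamma_{(n-2,2)}=\tfrac12(n-1)(n-2)^{n-1},\quad\Gamma_{(n-2,1,1)}=2^{\binom{n-1}2}n^{n-2}.$$
Hence
$$\Delta_{n,1}=n!\,\big((n-2)!\big)^{(n-1)^2}\,n^{(n-1)(n-3)}.$$
For $t=1$ and $n\geq3$ we also have $\kappa=(n-1)^3$. For $n\geq4$, putting $a=n(n-3)/2$ and $b=\binom{n-1}2$, we get
$$\Delta_{n,2}=\Delta_{n,1}\cdot\frac{\big(2(n-1)(n-2)(n-4)!\big)^{a^2}}{\big(\frac12(n-1)(n-2)^{n-1}\big)^{2a}}\cdot\frac{\big(2n(n-3)!\big)^{b^2}}{\big(2^bn^{n-2}\big)^{2b}}.$$
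As a check, for $t=n-2$ the lattice $L$ is the orthogonal complement in $\Z G$ of the sign function, and so must have discriminant $n!$. The formulas give $\Delta_{3,1}=6$ and $\Delta_{4,2}=24$.
\end{example}

\begin{remark}
For fixed $t$, Corollary 6.1(ii) shows that the relative error of $\Phi(N)$ has exact order $n^{3t}/M$ throughout the polynomial part of our range. We therefore expect that $\Phi(N)$ needs a correction factor once $M$ has order $n^{3t}$ or less. We have not proved this, and our argument gives no count for $M<C_tn^{3t}\log n$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{BDM} C. Bowman, S. Doty and S. Martin, \emph{Integral Schur--Weyl duality for partition algebras}, arXiv:1906.00457.

\bibitem{Donkin} S. Donkin, \emph{Double centralisers and annihilator ideals of Young permutation modules}, arXiv preprint, version of 24 July 2020.

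\bibitem{FKLM} Y. Filmus, G. Kindler, N. Lifshitz and D. Minzer, \emph{Hypercontractivity on the symmetric group}, Forum Math. Sigma 12 (2024).

\bibitem{FKN} E. Friedgut, G. Kalai and A. Naor, \emph{Boolean functions whose Fourier transform is concentrated on the first two levels}, Adv. in Appl. Math. 29 (2002), 427--437.

\bibitem{IM} M. Isaev and B. D. McKay, \emph{Complex martingales and asymptotic enumeration}, Random Structures Algorithms 52 (2018), 617--661.

\bibitem{James} G. D. James, \emph{The Representation Theory of the Symmetric Groups}, Lecture Notes in Mathematics 682, Springer, 1978.

\bibitem{JM} G. D. James and G. E. Murphy, \emph{The determinant of the Gram matrix for a Specht module}, J. Algebra 59 (1979), 222--235.

\bibitem{Janson} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{KLP} G. Kuperberg, S. Lovett and R. Peled, \emph{Probabilistic existence of regular combinatorial structures}, Geom. Funct. Anal. 27 (2017), 919--972; arXiv:1302.4295.

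\bibitem{MS} W. J. Martin and B. E. Sagan, \emph{A new notion of transitivity for groups and sets of permutations}, J. London Math. Soc. 73 (2006), 1--13.

\bibitem{Murphy} G. E. Murphy, \emph{The representations of Hecke algebras of type $A_n$}, J. Algebra 173 (1995), 97--121.

\bibitem{Pisier} G. Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, in: Probability and Analysis, Lecture Notes in Mathematics 1206, Springer, 1986, 167--241.

\end{thebibliography}

\end{document}
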